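\documentclass[oneside]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\C{\mathbb{C}}
\newcommand\T{\mathbb{T}}
\newcommand\HH{\mathbb{H}}
\newcommand\E{\mathbb{E}}
\newcommand\p{\mathbb{P}}
\newcommand\Q{\mathbb{Q}}
\newcommand\1{\mathbf{1}}
\newcommand\cC{\mathcal{C}}
\newcommand\cE{\mathcal{E}}
\newcommand\cG{\mathcal{G}}
\newcommand\cL{\mathcal{L}}
\newcommand\cO{\mathcal{O}}
\newcommand\cS{\mathcal{S}}
\newcommand\cT{\mathcal{T}}
\newcommand\cV{\mathcal{V}}
\newcommand\br[1]{\langle #1\rangle}
\newcommand\cid{\xrightarrow{d}}
\DeclareMathOperator{\diam}{diam}
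\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title{The number of vertices of the convex hull of a critical percolation cluster}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider critical site percolation on the triangular lattice and condition the cluster of the origin to have diameter at least $n$. We prove that the number of vertices of its convex hull has mean and variance asymptotic to $4\log n$ and satisfies a central limit theorem. The edge vectors of the hull have asymptotic intensity $(2/\pi)|z|^{-2}dz$. The proofs rest on a mixing estimate for the cluster seen from an extreme point, uniform in the direction, and on a cyclic rearrangement of the increments of a Brownian loop.
\end{abstract}

\subjclass[2020]{60K35; 60D05; 60F05}
\keywords{convex hull, critical percolation, central limit theorem, Brownian loop, cycle lemma}

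\maketitle

\section{Introduction and main results}

The convex hull of a planar random walk with $T$ steps in general position has on average $2(1+\frac12+\dots+\frac1T)$ vertices, whatever the law of the steps~\cite{Baxter}. Formulae of this type come from permuting the increments (see e.g.~\cite{AP,KVZ,MCR}), an operation that is not available for the random fractals of statistical mechanics. The purpose of this paper is to determine the number of vertices, and its fluctuations, for a large critical percolation cluster.

Let $\T=\mathbb Z+e^{i\pi/3}\mathbb Z\subset\C$ be the triangular lattice and declare each site open with probability $1/2$, independently. The open cluster $\cC$ of the origin is a.s. finite. Let $V$ be the number of vertices of the polygon $\conv\cC$. We orient the edges of this polygon anticlockwise and identify each of them with its vector. If $I_v$ is the indicator that $v\in\T\setminus\{0\}$ is an edge, then
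\begin{equation}\label{eq:elementary}
V=\sum_v I_v\qquad\text{and}\qquad \sum_v|v|I_v\le\pi\diam\cC,
\end{equation}
provided $\diam\cC>0$ (a segment has two opposite edges). Thus $V=O((\diam\cC)^{2/3})$, as for any convex lattice polygon. Our main result shows that the true order is logarithmic and identifies the constant. Write $\p_n:=\p(\,\cdot\mid\diam\cC\ge n)$, and let $\E_n$ and $\Var_n$ be the corresponding mean and variance.

\begin{theorem}\label{thm:main}
As $n\to\infty$, we have
\[
\frac{\E_n V}{\log n}\to4,\qquad
\frac{\Var_n V}{\log n}\to4\qquad\text{and}\qquad
\frac{V-\E_nV}{2\sqrt{\log n}}\cid N(0,1)\quad\text{under }\p_n.
\]
\end{theorem}

All length scales between $1$ and $n$, and all directions, contribute equally to $V$. The next result makes this precise. Here $dz$ is the Lebesgue measure on $\C$.

\begin{theorem}\label{thm:edges}
The limit $q_v=\lim_{n\to\infty}\p_n(I_v=1)$ exists for every $v\in\T\setminus\{0\}$. For every continuous function $f$ with compact support in $\C\setminus\{0\}$,
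\begin{equation}\label{eq:intensity}
\lim_{r\to\infty}\sum_v q_vf(v/r)=\frac2\pi\int_\C\frac{f(z)}{|z|^2}\,dz.
\end{equation}
\end{theorem}

\begin{remark}
\textbf{(i)} A centred random walk with $T$ steps of finite variance has diameter $n$ of order $\sqrt T$, so its hull also has about $2\log T\approx4\log n$ vertices on average. The constants agree because percolation clusters and Brownian loops have the same outer boundaries in the scaling limit~\cite{Werner}. This fact alone does not give Theorem~\ref{thm:main}: the scaling limit only sees the edges of length comparable to $n$, whose number is of order one.\\
\textbf{(ii)} The central limit theorem is centred at the mean. We obtain no rate in~\eqref{eq:intensity}, and so we do not claim that $\E_nV$ may be replaced there by $4\log n$.\\
\textbf{(iii)} The proofs show that both theorems also hold conditionally on $n\le\diam\cC<2n$.
\end{remark}

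\subsection{Overview of the proofs}

Let $\mu$ be the measure on finite connected subsets of $\T$, taken modulo translations, that gives each set the probability that a fixed translate of it is an open cluster. We write $\mu[f]$ for the integral of $f$, and denote the underlying set again by $\cC$. For a unit vector $u$, the \emph{$u$-root} of a finite set is the point $z$ of the set that minimises $(\im(z/u),\re(z/u))$ lexicographically. Each set has exactly one $u$-root. Hence, for every $u$ and every translation invariant $f\ge0$ with $f(\emptyset)=0$,
\begin{equation}\label{eq:root}
\mu[f]=\E[f(\cC);\ 0\text{ is the $u$-root of }\cC]
\qquad\text{and}\qquad \E[f(\cC)]=\mu[|\cC|f].
\end{equation}
An edge $v$ necessarily starts at the $(v/|v|)$-root. So~\eqref{eq:root} turns $\{I_v=1\}$ into an event about a cluster that stays in a half-plane. We prove that this event, whose conditional probability is $O(|v|^{-2})$, is almost independent of the cluster at distances much larger than $|v|$ from the root. The error is small compared with $|v|^{-2}$, uniformly in the direction. This defines $q_v$ and allows us to compute the limit~\eqref{eq:intensity} from clusters of diameter a large constant times $r$. For these the scaling limit applies, and the cycle lemma for the Brownian loop gives the constant.

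For the fluctuations, we reveal the edges in order of decreasing length. We show that typically exactly two edges longer than $v$ pass near the root, while all the other longer edges are determined by the distant part of the cluster. Thus $I_v$ is nearly uncorrelated with Lipschitz functions of the number of longer edges. This suffices to compare $V$ with a sum of independent Bernoulli variables.

\subsection{Connections with the literature}

For a one-dimensional walk with continuous steps, the faces of the concave majorant are distributed as the cycles of a uniform permutation, so their number is a sum of independent Bernoulli variables~\cite{AP,SA,Spitzer}. Baxter~\cite{Baxter} used cyclic shifts to find the mean number of edges in the plane; see~\cite{KVZ} for higher dimensions and bridges, and~\cite{RF} for planar L\'evy processes. Lemma~\ref{lem:brownian} below is a weighted form of Baxter's argument. The perimeter and area of the convex hulls of several self-avoiding models, including a walk closely related to percolation interfaces, were studied numerically in~\cite{SHM}. We know of no earlier result on the number of vertices for percolation.

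The closest rigorous works are~\cite{DKKMO,MM}, where the local picture around an extreme point of a large critical cluster is described by a half-plane incipient infinite cluster with a mixing property. We need a version with a relative error for rare events, together with an estimate that rules out corners, and we prove it in Proposition~\ref{prop:mixing}. The multiscale scheme behind that proof is due to Kesten~\cite{Kesten86,Kesten87} and was developed into couplings in~\cite{GPS,DGLZ}. Decoupling by means of a unique crossing cluster appears in~\cite{BS}. Lemma~\ref{lem:three} is the classical half-plane three-arm bound (see~\cite[Thm~24]{Nolin}); we include a proof because we need it for all directions.

Section~\ref{sec:main} proves Theorem~\ref{thm:main} assuming~\eqref{eq:intensity}. Section~\ref{sec:constant} proves~\eqref{eq:intensity}, and is the only place where conformal invariance~\cite{Smirnov,CN,Werner} is used.

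\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Let $B(z,r)$ be the closed disc of radius $r$ around $z$ and set $A(z;a,b):=B(z,b)\setminus B(z,a)$. When $z=0$ we write $B_r$ and $A(a,b)$. A \emph{cluster of} $U\subset\C$ is a connected component of the set of open sites in $U$. A connected set of sites \emph{crosses} $A(z;a,b)$ if it meets both $B(z,a+1)$ and the complement of $B(z,b-1)$. An \emph{open crossing} of an annulus is an open path inside it that crosses it. We put $\br v:=\max\{1,|v|\}$. Positive constants $c,C$ may change from line to line, and never depend on a direction.

Besides the Harris and BK inequalities, we use the following standard facts.

\smallskip
\noindent\textbf{(F1)} (RSW theory, see e.g.~\cite{Nolin}.) A rectangle of any orientation, with bounded aspect ratio and sides longer than an absolute constant, is crossed lengthwise by an open (or closed) path with probability bounded below. Consequently, for $2\le2a\le b$, the annulus $A(z;a,b)$ has an open crossing with probability at most $\min\{1-c,C(a/b)^c\}$, and the number of its clusters that cross it has bounded expectation.

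\smallskip
\noindent\textbf{(F2)} (\cite{Kesten86,BCKS,Kiss}.) Let $\theta(n):=\p(\diam\cC\ge n)$ and $h(n):=n^2\theta(n)$. For $1\le m\le n$ we have $c\,m/n\le\theta(n)/\theta(m)\le C(m/n)^c$. The number of sites of $B_{3n}$ in clusters of diameter at least $n/4$ has $k$-th moment at most $C_kh(n)^k$, for every $k$.

\smallskip
Subsection~\ref{sub:moments} gives upper bounds on the correlations of the edges, and Subsection~\ref{sub:mixing} proves the mixing estimate. They are combined in Subsection~\ref{sub:proof}.

\subsection{Moment bounds for the edges}\label{sub:moments}

For a closed half-plane $H$, let $\xi_H(z;a,b)$ be the number of clusters of $A(z;a,b)$ that cross it and are contained in $H$. We omit $z$ when $z=0$.

\begin{lemma}\label{lem:three}
If $2\le 2a\le b$ and $\partial H$ meets $B(z,a)$, then $\E\,\xi_H(z;a,b)\le C(a/b)^2$.
\end{lemma}

\begin{proof}
Choose coordinates in which $z=0$ and $H\subset\{\im w\ge-a\}$, and let ``root'' mean $1$-root. By (F1) and monotonicity in $a$, we may assume that $a$ is large and $b\ge100a$.

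Let $p(t)$ be the probability that a given site $x$ is the root of its cluster in $B(x,t)$ and that this cluster leaves $B(x,t-1)$. If this happens and $x\in B_{t/4}$, then $x$ is the root of a cluster of $B_{t/2}$ that crosses $A(t/4,t/2)$. Summing over $x$ and using (F1) gives $p(t)\le Ct^{-2}$.

Let $K\subset H\cap A(a,b)$ be connected and cross $A(a,b)$. Given that $K$ is a cluster of $A(a,b)$, with probability at least $c$ no open crossing of $A(2a,4a)$ is disjoint from $K$. The resulting events are disjoint for different $K$. Each of them implies the events
\[
E_1:=\{\text{all clusters of $A(2a,b)$ that cross $A(2a,4a)$ lie in $H$}\},\quad
E_2:=\{A(a,b)\text{ has an open crossing}\}.
\]
Thus $\E\,\xi_H(a,b)\le C\p(E_1\cap E_2)$. Let $E_3$ be the event that an open circuit in $A(3a/2,2a)$ surrounds $0$. The Harris inequality, applied conditionally on the sites of $A(2a,b)$, gives $\p(E_1\cap E_2)\le C\p(E_1\cap E_2\cap E_3)$. On the last event, the cluster of $B_b$ containing the circuit leaves $B_{b-1}$, lies in $B_{4a}\cup H$ and has a site with imaginary part less than $-a$. Its root therefore lies in $B_{4a}$. Hence this event has probability at most $Ca^2p(b/2)$.
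\end{proof}

\begin{lemma}\label{lem:kpoint}
Let $x_1,\dots,x_k$ be sites at mutual distances at most $2n$, and let $H_i$ be closed half-planes with $x_i\in\partial H_i$. Put $d_1:=n$ and $d_i:=\min_{j<i}|x_i-x_j|$ for $i\ge2$. Let $E$ be the event that all the $x_i$ belong to one cluster, which has diameter at least $n/2$ and lies in $\bigcap_iH_i$. For every $s\ge1$ there is an event $E_s\supset E$, depending only on the sites outside $\bigcup_iB(x_i,s)$, such that
\[
\p(E_s)\le C_k\prod_{i=1}^k\min\{1,s/d_i\}^2.
\]
\end{lemma}

\begin{proof}
Call an integer $j$ regular if $s\le2^j\le n/8$ and none of the distances $|x_i-x_l|$ lies in $(2^{j-1},2^{j+3}]$. For each maximal run $j_1,\dots,j_2$ of at least three regular integers, put $a=2^{j_1+1}$ and $b=2^{j_2}$, and take the annuli $A(x_i;a,b)$ for which $d_i>b$. Every distance $|x_i-x_l|$ is at most $a/4$ or larger than $8b$. It follows that the annuli from all runs are disjoint from each other and from the discs $B(x_l,s)$.

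Let $E_s$ be the event that $\xi_{H_i}(x_i;a,b)\ge1$ for all these annuli. There are $O_k(1)$ runs. For each $i$, all but $O_k(1)$ of the integers $j$ with $s\le2^j\le d_i$ belong to runs that contribute an annulus around $x_i$. Lemma~\ref{lem:three} and independence give the bound.
\end{proof}

Let $\mu_n$ be the restriction of $n^2\mu$ to $\{n/2\le\diam\cC<2n\}$. Its mass is bounded, by~\eqref{eq:root} and Lemma~\ref{lem:three}. Conversely, an open circuit in $A(0.6n,0.7n)$ and a closed circuit in $A(0.8n,0.9n)$, both surrounding $0$, produce a cluster in $B_n$ with diameter in $[n,2n)$. Summing over the position of its root, or joining it to the origin by the Harris inequality, we obtain for large $n$
\begin{equation}\label{eq:lower}
\mu(n\le\diam\cC<2n)\ge cn^{-2}\qquad\text{and}\qquad \p(n\le\diam\cC<2n)\ge c\theta(n).
\end{equation}
A circular sector of radius $R\ge1$ and angle $2\delta$ contains at most $C(\delta R^2+R)$ sites. Hence, for any $v\ne0$,
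\begin{equation}\label{eq:sector}
\sum_{w\in\T:\ a\le|w|\le b,\ \angle(v,w)\le\delta}|w|^{-2}\le C\big(\delta\log(2b/a)+1/a\big),\qquad1\le a\le b.
\end{equation}

\begin{lemma}\label{lem:moments}
The following bounds hold for all large $n$ and all integers $k\ge1$.
\begin{itemize}
\item[(a)] $\mu_n[I_v]\le C|v|^{-2}$ and $\mu_n[V^k]\le C_k(\log n)^{2k}$.
\item[(b)] If $|v|\le|w|$, $0<\angle(v,w)<\pi/2$ and $L\ge2|v|$, then
\[
\mu_n(v\text{ and }w\text{ are edges at distance at most }L)\le C|v|^{-2}|w|^{-2}\log(L/|v|).
\]
\item[(c)] $\mu(|\diam\cC-n|\le t)\le Ctn^{-3}$ for $1\le t\le n/4$.
\item[(d)] If $1\le\rho\le2n$ and $M_\rho$ is the largest number of sites of $\cC$ in a disc of radius $\rho$, then $\mu_n[M_\rho^k]\le C_k(n/\rho)^2h(\rho)^k$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The endpoints of an oriented edge determine a half-plane containing the cluster. Apply Lemma~\ref{lem:kpoint} with $s=1$ to the $2k$ endpoints of $k$ edges, with the first endpoint at $0$. The case $k=1$ gives the first bound. For the second, sum over $x_{2k},\dots,x_2$ in turn; each sum is at most $C_k\log n$.

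(b) Put $r=|v|$ and suppose that $w$ follows $v$, the other case being symmetric. Place the edges at $[-v,0]$ and $[y,y+w]$. The vector $y$ is a sum of edges with directions between those of $v$ and $w$, so $v,y,w$ have non-negative inner products. Hence $|y|\le L$, and the points $0,-v,y,y+w$ have $(d_1,\dots,d_4)=(n,r,|y|,|w|)$. Lemma~\ref{lem:kpoint} with $s=1$ gives the required bound for the sum over $r/20<|y|\le L$, and for the whole sum if $r$ is bounded.

Now let $r$ be large and $|y|\le r/20$, and take $s=r/3$. The presence of the two edges implies four independent events. The first is $E_s$, of probability at most $C(r/n)^2(r/|w|)^2$. The next two are half-plane crossings of $A(-v;1,s)$ and $A(y+w;1,s)$ as in Lemma~\ref{lem:three}, each of probability at most $Cr^{-2}$. The fourth, $E'_y$, says that $\xi_H(1,r/20)\ge1$ for the half-plane $H$ of the edge $v$, and that $y$ is the $(w/|w|)$-root of a cluster of $B_s$ crossing $A(r/20,s)$. The sum $\sum_y\1_{E_y'}$ is at most $\xi_H(1,r/20)$ times the number of crossing clusters of $A(r/20,s)$. These two factors are independent, so $\sum_y\p(E'_y)\le Cr^{-2}$. The total is at most $Cn^{-2}r^{-2}|w|^{-2}$.

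(c) If $0$ and $y$ realise the diameter, then the lines through them orthogonal to $y$ support the cluster. By Lemma~\ref{lem:kpoint} this has probability at most $Cn^{-4}$, and there are at most $Ctn$ choices of $y$.

(d) By~\eqref{eq:root}, $\mu_n[M_\rho^k]\le C\,\E\sum_KM_\rho(K)^k$, where the sum is over the clusters $K\subset B_{3n}$ of diameter at least $n/2$. Every disc of radius $\rho$ that meets $B_{3n}$ lies in one of $C(n/\rho)^2$ fixed discs $B(x,3\rho)$, $x\in\T$. For each of these, $\E\sum_K|K\cap B(x,3\rho)|^k\le C_kh(\rho)^k$ by (F2).
\end{proof}

\subsection{Mixing at an extreme point}\label{sub:mixing}

Fix a direction and rotate the plane, together with the lattice, so that it becomes the positive real direction. Let $\HH$ be the open upper half-plane and $H$ its closure. For a site $v\in[0,\infty)$, define
\[
\cE_v:=\{0,v\in\cC\text{ and }\cC\subset\HH\cup[0,v]\},\qquad \cE_v(N):=\cE_v\cap\{\cC\not\subset B_N\}.
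\]
Thus $\cE_v$ says that the bottom face of $\conv\cC$ is $[0,v]$. These events partition the event that $0$ is the $1$-root of $\cC$. By Lemma~\ref{lem:kpoint} with $n=\max\{N,|v|\}$,
\begin{equation}\label{eq:face}
\p(\cE_v(N))\le C\br v^{-2}N^{-2}.
\end{equation}
Let $\cS(a,\delta)$ be the event that $\cC\setminus B_a$ meets each of the three sectors $\{z:\angle(z,u)\le\delta\}$, $u\in\{1,i,-1\}$.

\begin{proposition}\label{prop:mixing}
There are absolute constants $c\in(0,1)$ and $C,p\ge1$ such that the following hold for all sites $v,v'\in[0,\infty)$.

\noindent{\normalfont(a)} Let $1\le b\le N/2$. Let $g,g'$ be functions of $\cC\setminus B_b$, bounded by $1$ in modulus, that vanish if $\cC\subset B_N$. Then
\[
\big|\E[g;\cE_v]\,\E[g';\cE_{v'}]-\E[g';\cE_v]\,\E[g;\cE_{v'}]\big|
\le\frac{C}{\br v^2\br{v'}^2N^4}\Big(\frac{\br v+\br{v'}}b\Big)^c.
\]

\noindent{\normalfont(b)} If $0<\delta\le1/10$ and $\max\{4|v|,C/\delta\}\le a\le N/2$, then
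\[
\p\big(\cE_v(N)\setminus\cS(a,\delta)\big)\le C\br v^{-2}N^{-2}(a/N)^{c\delta^p}.
\]
\end{proposition}

\begin{proof}
We use a large constant $\Lambda\ge12$ and a small constant $\alpha\le10^{-3}$, chosen in this order. In Steps~1--4 we work at a single scale $R$ with $8|v|\le R$ and $\Lambda R\le N/2$, and we assume that $\delta R$ exceeds a large constant depending on $\alpha$. The constants $c,C$ in Steps~1--3 depend on neither $\Lambda$ nor $\alpha$. Put
\[
D_0:=\{z:3R/4<|z|<5R,\ \im z>2\alpha R\}.
\]

\textbf{Step 1.} We first define an unlikely local obstruction. Call a site $x$ \emph{long} if its cluster in $B(x,R/4)$ leaves $B(x,R/5)$. Let $\cL$ be the event that some long site $x$ satisfies one of the following:
\begin{itemize}
\item $R-1<|x|\le R$, and either $|\im x|\le4\alpha R$ or the cluster of $x$ in $B(x,\alpha R)$ lies in $B_{(1+\alpha^2)R}$;
\item $4R<|x|\le4R+1$, and either $|\im x|\le4\alpha R$ or the cluster of $x$ in $B(x,\alpha R)$ avoids $B_{(4-\alpha^2)R}$.
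\end{itemize}
This event depends only on the sites of $A(R/2,5R)$. We claim that
\begin{equation}\label{eq:L}
\p(\cL)\le\varepsilon:=C\alpha^c.
\end{equation}
The alternatives with $|\im x|\le4\alpha R$ require an open crossing of $A(z;6\alpha R,R/10)$ for some $z\in\{\pm R,\pm4R\}$, so (F1) applies. For the others, choose $C\alpha^{-2}$ points $z$ on the two circles so that every admissible $x$ is within $\alpha^2R$ of one of them. Inside $B(z,\alpha R/2)$, the disc $B_{(1+\alpha^2)R}$ (respectively the complement of $B_{(4-\alpha^2)R}$) lies in a half-plane $H_z$ whose boundary meets $B(z,2\alpha^2R)$. So for some $z$ we have $\xi_{H_z}(z;2\alpha^2R,\alpha R/2)\ge1$ and an open crossing of $A(z;\alpha R/2,R/10)$. By Lemma~\ref{lem:three} and (F1), this has probability at most $C\alpha^{-2}\alpha^2\alpha^c$, which proves~\eqref{eq:L}.

\textbf{Step 2.} We explore from the inside. Let $Z$ be the union of the clusters of $B_R$ that contain $0$ and $v$. Let $\cG$ be the $\sigma$-field generated by $Z$ and the sites of $B_{R/2}$. Call $Z$ \emph{alive} if $0,v\in Z\subset\HH\cup[0,v]$ and each of its (one or two) clusters leaves $B_{R-1}$. This holds on $\cE_v(N)$. Call $Z$ \emph{good} if it is alive, all its sites outside $B_{R-1}$ have imaginary part larger than $4\alpha R$, and the event
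\[
X_{\rm in}:=\{\text{each cluster of $Z$ is joined to the complement of $B_{(1+\alpha^2)R}$ by an open path in }D_0\}
\]
has conditional probability at least $1/2$ given $\cG$. Call $Z$ \emph{bad} if it is alive but not good.

The sites $x$ of $Z$ outside $B_{R-1}$ are long, and $B(x,\alpha R)\subset D_0$ when $\im x>4\alpha R$. Hence $\p(\cL\mid\cG)\ge1/2$ when $Z$ is bad. By~\eqref{eq:L},
\begin{equation}\label{eq:bad}
\p(Z\text{ is bad}\mid\text{the sites of }B_{R/2})\le2\varepsilon.
\end{equation}

\textbf{Step 3.} We explore from the outside. Let $Y$ be the union of the clusters of $A(4R,\Lambda R)$ that leave $B_{\Lambda R-1}$. Call $Y$ \emph{good} if the following three conditions hold. First, exactly one of its clusters, $W$, meets $B_{6R}$, and $W$ meets $B_{4R+1}$. Second, all sites of $W\cap B_{4R+1}$ have imaginary part larger than $4\alpha R$. Third, the event
\[
X_{\rm out}:=\{W\text{ is joined to $B_{(4-\alpha^2)R}$ by an open path in }D_0\}
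\]
has conditional probability at least $1/2$ given $Y$. For good $Y$, let $K$ be the cluster of $\C\setminus B_{4R}$ containing $W$. It is determined by $Y$ and the sites outside $B_{\Lambda R}$, and $K\cap B_{\Lambda R}\subset Y$. We claim that, for large $\Lambda$ and small $\alpha$,
\begin{equation}\label{eq:outer}
\p(\cO)\ge c(R/N)^2,\qquad\text{where }\cO:=\{Y\text{ is good},\ K\subset\HH,\ K\not\subset B_N\}.
\end{equation}

Let $\cO'$ be the event that some cluster of $\C\setminus B_{4R}$ lies in $\HH$, meets $B_{4R+1}$ and leaves $B_N$. By~\eqref{eq:root} and~\eqref{eq:lower}, $\sum_w\p(\cE_w(N))\ge cN^{-2}$, where $w$ runs over the sites in $[0,\infty)$. By~\eqref{eq:face}, the terms with $|w|>4R$ contribute at most $CN^{-2}/R$. Each remaining event implies both $\cO'$ and the independent event $\{\xi_H(1,4R)\ge1\}$. Thus $\p(\cO')\ge c(R/N)^2$ by Lemma~\ref{lem:three}.

On $\cO'\setminus\cO$ one of the three conditions fails. If the first fails, then $A(4R,\Lambda R)$ has a crossing cluster in $H$, and $A(6R,\Lambda R)$ has an open crossing disjoint from it. Conditioning on that cluster, we bound the probability of this case by
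\[
\E\,\xi_H(4R,\Lambda R)\cdot C\Lambda^{-c}\cdot\E\,\xi_H(\Lambda R,N)\le C\Lambda^{-c}(R/N)^2.
\]
If the first condition holds and another fails, then, as in Step~2, $\cL$ has conditional probability at least $1/2$ given $Y$ and the sites outside $B_{\Lambda R}$. These data determine $\cO'$. So this case has probability at most $2\p(\cL\cap\cO')\le2\varepsilon\,\E\,\xi_H(5R,N)\le C\varepsilon(R/N)^2$. This proves~\eqref{eq:outer}.

\textbf{Step 4.} We glue the two explorations; the constants may now depend on $\alpha$. Condition on $\cG$ and $Y$, and suppose that $Z$ and $Y$ are good. Call a site of $A(R/2,6R)$ \emph{fresh} unless it belongs to $Z\cup Y$, is a neighbour of $Z$ in $B_R$, or is a neighbour of $Y$ outside $B_{4R}$. The fresh sites are conditionally independent and open with probability $1/2$, and they include all sites of $A(R,4R)$. Define
\[
D:=\{z:3R/4<|z|<5R,\ \im z>\alpha R\}\ \cup\ \{z:\delta R<\im z<R,\ \big||\re z|-2R\big|<\tfrac12\im z\}.
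\]
The second set consists of two tapered regions pointing towards $\pm2R$. Cover $\partial D$ by $C\log(1/\delta)$ discs $B(z,\im z/100)$ with $z\in\partial D$. Let $D'$ be the union of $D$ and the corresponding discs $B(z,\im z/20)$, so that $D'\subset\HH\cap A(0.7R,5.3R)$. Consider two further events.
\begin{itemize}
\item $X_{\rm link}$: some connected open set in $D\cap A(R,4R)$ meets the three sectors in the definition of $\cS$, and meets every path in $D_0$ that crosses $A(R,(1+\alpha^2)R)$ or $A((4-\alpha^2)R,4R)$.
\item $X_{\rm block}$: for each covering disc, no open crossing of $A(z;\im z/100,\im z/20)$ consists of fresh sites outside $D$.
\end{itemize}
To obtain $X_{\rm link}$, take open arcs along the two thin annuli, extending at both ends below height $2\alpha R$. Join them to each other, and to paths that descend the two tapered regions to height at most $3\delta R/2$. This requires $C\log(1/\delta)$ crossings of rectangles of bounded aspect ratio. By (F1) and the Harris inequality, $X_{\rm link}$ and $X_{\rm block}$ each have conditional probability at least $\delta^{C}$.

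The events $X_{\rm in}$, $X_{\rm out}$ and $X_{\rm link}$ are increasing in the fresh sites of $D$, while $X_{\rm block}$ depends on the fresh sites outside $D$. Also, $X_{\rm in}$ is determined inside $B_{2R}$ and $X_{\rm out}$ outside $B_{3R}$, so each still has conditional probability at least $1/2$. Hence the intersection $X$ of the four events satisfies
\[
\p(X\mid\cG,Y)\ge\kappa:=\delta^{p_0}
\]
for a constant $p_0\ge1$.

On $X$, the clusters of $Z$ and the set $K$ are joined to each other. We claim that, moreover,
\begin{equation}\label{eq:sandwich}
Z\cup K\subset\cC\subset Z\cup K\cup D'.
\end{equation}
Let $\Gamma$ be the set of sites joined to a site of $D$ by a fresh open path. Considering such a path after its last visit to $D$, we see from $X_{\rm block}$ that $\Gamma\subset D'$. Since $Z$ and $Y$ are good, an open neighbour of $Z\cup K$ that is not in $Z\cup K$ is a fresh site of $D$, and so belongs to $\Gamma$. An open neighbour of $\Gamma$ is either fresh, and then in $\Gamma$, or belongs to $Z\cup(Y\cap B_{6R})\subset Z\cup K$. Thus $\cC\subset Z\cup K\cup\Gamma$, proving~\eqref{eq:sandwich}. In particular, on $X$ we have $\cC\setminus B_{6R}=K\setminus B_{6R}$, the events $\cE_v(N)$ and $\cO$ coincide, and $\cS(R,\delta)$ holds.

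Let $U$ be an independent uniform variable on $[0,1]$. Say that there is a \emph{success} at scale $R$ if $Z$ and $Y$ are good, $X$ holds and $U\le\kappa/\p(X\mid\cG,Y)$. This event is determined by $U$ and the sites of $B_{\Lambda R}$. For every bounded function $g$ of $\cC\setminus B_{6R}$, we get
\begin{equation}\label{eq:success}
\E[g;\ \cE_v(N),\text{ success}\mid\cG]=\kappa\,\1_{\{Z\text{ good}\}}\,\nu_R(g),\qquad\text{where }\nu_R(g):=\E[g(K);\cO].
\end{equation}
The functional $\nu_R$ does not depend on $v$. Since $\p(\cE_v(N)\mid\cG)\le\E\,\xi_H(R,N)\le C(R/N)^2$, it follows from~\eqref{eq:outer} and~\eqref{eq:success} that
\begin{equation}\label{eq:doeblin}
\p(\cE_v(N),\text{ success}\mid\cG)\ge c\kappa\,\p(\cE_v(N)\mid\cG)\qquad\text{when $Z$ is good.}
\end{equation}

\textbf{Step 5.} We iterate over scales. Suppose that $\max\{4|v|,4|v'|,C/\delta\}\le a\le b\le N/2$. Let $m$ be the largest integer with $a(2\Lambda)^m\le b$ and put $R_j:=2a(2\Lambda)^{j-1}$ for $1\le j\le m$, so that $R_{j+1}/2=\Lambda R_j$. Take two independent configurations, one for $v$ and one for $v'$, with independent uniform variables for each of them at every scale. Let $\cC,\cC'$ be the two clusters of the origin and set $\cE:=\cE_v(N)\times\cE_{v'}(N)$. Let $\tau$ be the first $j$ such that both configurations have a success at scale $R_j$, with $\tau=\infty$ if there is none. We claim that
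\begin{equation}\label{eq:tau}
\p(\cE,\tau>m)\le C\br v^{-2}\br{v'}^{-2}N^{-4}(a/b)^{c\kappa^2}.
\end{equation}

Let $\cG_j$ be generated by the two copies of $\cG$ at scale $R_j$ and the uniform variables of the earlier scales. Let $\chi_j$ be the indicator that both copies of $Z$ at scale $R_j$ are good. Then $\{\tau\ge j\}$ and $\chi_1,\dots,\chi_j$ are $\cG_j$-measurable. By~\eqref{eq:doeblin}, on $\{\tau\ge j\}$ we have
$\p(\cE,\tau>j\mid\cG_j)\le(1-c\kappa^2)^{\chi_j}\,\p(\cE\mid\cG_j)$.
Induction gives
\[
\E\big[(1-c\kappa^2)^{-(\chi_1+\dots+\chi_m)};\ \cE,\ \tau>m\big]\le\p(\cE).
\]
By~\eqref{eq:face}, the part of the event in~\eqref{eq:tau} on which $\sum_j\chi_j\ge m/2$ obeys the required bound.

On the other part, one of the two copies of $Z$ is bad at $m/2$ scales or more. By~\eqref{eq:bad}, this has conditional probability at most $2^m(4\varepsilon)^{m/2}$ given the sites of $B_a$, and it is determined inside the disc of radius $a(2\Lambda)^m$. In addition, $\cE_v(N)$ implies an event in $B_a$ of probability at most $C\br v^{-2}a^{-2}$. To see this, apply Lemma~\ref{lem:three} to $A(0;1,|v|/3)$, $A(v;1,|v|/3)$ and $A(2\br v,a)$, omitting the first two if $|v|<6$. It also implies an event outside the disc of radius $a(2\Lambda)^m$ of probability at most $Ca^2(2\Lambda)^{2m}N^{-2}$. The same holds for $v'$. So this part has probability at most
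\[
C\br v^{-2}\br{v'}^{-2}N^{-4}\big(4(2\Lambda)^4\sqrt\varepsilon\big)^m.
\]
We choose $\alpha$ so small that $4(2\Lambda)^4\sqrt\varepsilon\le1/2$, and~\eqref{eq:tau} follows.

To prove (a), take $\delta=1/10$ and $a=C(\br v+\br{v'})$. If $a>b$, the claim follows from~\eqref{eq:face}. Otherwise~\eqref{eq:success} gives, for $j\le m$,
\[
\E[g(\cC)g'(\cC');\ \cE,\ \tau=j]=\kappa^2\,\p(\tau\ge j,\ \chi_j=1)\,\nu_{R_j}(g)\,\nu_{R_j}(g').
\]
This is symmetric in $g$ and $g'$, so the difference in (a) is at most $2\p(\cE,\tau>m)$. To prove (b), take $v'=v$ and $b=N/2$. A success implies $\cS(a,\delta)$, so the square of the probability in (b) is at most $\p(\cE,\tau>m)$. Thus (b) holds with $p=2p_0$.
\end{proof}

From now on, when a vector $v\in\T\setminus\{0\}$ is under consideration, we place the $(v/|v|)$-root of $\cC$ at the origin under $\mu$, and we use coordinates in which $v>0$.

\begin{corollary}\label{cor:q}
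There are numbers $q_v\in[0,1]$, with $q_v\le C|v|^{-2}$, such that for all $b$, $N$ and $g$ as in Proposition~\ref{prop:mixing}(a),
\[
\big|\mu[(I_v-q_v)g]\big|\le C|v|^{-2}N^{-2}(|v|/b)^c.
\]
\end{corollary}

\begin{proof}
Let $g_N:=\1_{\{\cC\not\subset B_N\}}$ and $q_v(N):=\mu[I_vg_N]/\mu[g_N]$. By~\eqref{eq:lower} and~\eqref{eq:face}, $\mu[g_N]$ is of order $N^{-2}$ and $q_v(N)\le C|v|^{-2}$. Take $g'=g_N$ in Proposition~\ref{prop:mixing}(a) and sum over $v'$. The sites $v'$ lie on a half-line and $c<1$, so $\sum_{v'}\br{v'}^{-2}(|v|+\br{v'})^c\le C|v|^c$. By~\eqref{eq:root}, we obtain the stated inequality with $q_v(N)$ in place of $q_v$. Applying it with $b=N/2$ and $g=g_{N'}$, where $N\le N'\le2N$, gives $|q_v(N')-q_v(N)|\le C|v|^{-2}(|v|/N)^c$. Thus $q_v:=\lim_{N\to\infty}q_v(N)$ exists, and $|q_v-q_v(N)|$ obeys the same bound.
\end{proof}

We show at the end of this section that these numbers are the limits in Theorem~\ref{thm:edges}. The next result is proved in Section~\ref{sec:constant}, using only what has been established so far.

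\begin{proposition}\label{prop:constant}
The numbers $q_v$ in Corollary~\ref{cor:q} satisfy~\eqref{eq:intensity}. Consequently, $m_n:=\sum_{0<|v|\le n}q_v$ satisfies $m_n/\log n\to4$.
\end{proposition}

\subsection{A decorrelation estimate and the proof of Theorem~\ref{thm:main}}\label{sub:proof}

Let $\Q_n$ be the law of $\cC$, modulo translations, given $n\le\diam\cC<2n$. By~\eqref{eq:root}, $\Q_n[f]=\mu_n[Ff]$, where
\[
F:=\1_{\{n\le\diam\cC<2n\}}\,|\cC|/z_n,\qquad z_n:=n^2\,\p(n\le\diam\cC<2n)\ge ch(n).
\]
By Lemma~\ref{lem:moments}(d), $\mu_n[F^k]\le C_k$ for every $k$. Write
\[
\ell:=\log n,\qquad r_*:=n\exp(-\ell^{1/4}),\qquad\cV:=\{v\in\T:0<|v|\le r_*\}.
\]
Order the non-zero sites by decreasing modulus, breaking ties arbitrarily. Let $V_v$ be the number of edges of $\conv\cC$ that precede $v$ in this order.

\begin{proposition}\label{prop:decor}
Uniformly over all families of $1$-Lipschitz functions $\varphi_v:[0,\infty)\to\C$ with $|\varphi_v(0)|\le\ell^2$,
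\[
\sum_{v\in\cV}\big|\Q_n[(I_v-q_v)\varphi_v(V_v)]\big|=o(\ell),\qquad\text{as }n\to\infty.
\]
\end{proposition}

\begin{proof}
With $p$ from Proposition~\ref{prop:mixing} and $c$ from Corollary~\ref{cor:q}, set
\[
\eta:=\frac1{32p},\qquad\gamma:=\max\{4,5/c\},\qquad\delta:=\ell^{-4\eta},\qquad\delta_0:=\ell^{-50},\qquad\rho_*:=\ell^\gamma r_*.
\]
For a given $v\in\cV$, write $r:=|v|$, $\rho:=\ell^\gamma r$ and $L:=2\rho/\delta_0$.

\textbf{Step 1.} We replace $G_v:=F\varphi_v(V_v)$ by a function of $\cC\setminus B_\rho$. Let $V_v^\circ$ be the number of edges preceding $v$ whose lines miss $B_\rho$. Since $0\in\cC$, these are exactly the edges of $\conv(\cC\cup B_\rho)$ with the same two properties. So $V_v^\circ$ depends only on $\cC\setminus B_\rho$, and the same is true of
\[
F_v^\circ:=\1_{\{n\le\diam(\cC\cup B_\rho)<2n\}}\,|\cC\setminus B_\rho|/z_n,\qquad
G_v^\circ:=\min\{F_v^\circ,\ell^\eta\}\,\varphi_v\big(\min\{V_v^\circ+2,\ell^3\}\big).
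\]
We have $|G_v^\circ|\le2\ell^4$, and $G_v^\circ$ vanishes unless $n/2\le\diam\cC<2n$. Corollary~\ref{cor:q} with $b=\rho$ and $N=n/5$ gives $\sum_{v\in\cV}|\mu_n[(I_v-q_v)G_v^\circ]|\le C\ell^{5-c\gamma}\le C$. It remains to prove that
\begin{equation}\label{eq:goal}
\sum_{v\in\cV}\mu_n\big[(I_v+q_v)|G_v-G_v^\circ|\big]=o(\ell).
\end{equation}

\textbf{Step 2.} We remove exceptional configurations. Let $\cT$ be the event that
\[
F\le\ell^\eta,\quad V\le\ell^3,\quad M_{\rho_*}\le\ell^{-5}z_n,\quad|\diam\cC-n|>2\rho_*,\quad|\diam\cC-2n|>2\rho_*,
\]
and that all exterior angles of $\conv\cC$ are at least $\delta_0$. The $\mu_n$-mass of the failure of each displayed condition decays faster than any power of $\ell$. For the first two, use Markov's inequality with high moments. For the third, Lemma~\ref{lem:moments}(d) and (F2) give $\mu_n[M_{\rho_*}^3]\le C(\rho_*/n)h(n)^3$. For the last two, use Lemma~\ref{lem:moments}(c).

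An exterior angle less than $\delta_0$ requires adjacent edges $w,w'$ with $|w|\le|w'|$ and $0<\angle(w,w')<\delta_0$. They span a parallelogram of area at least $\sqrt3/2$, so $|w'|\ge\delta_0^{-1/2}/2$. By Lemma~\ref{lem:moments}(b) and~\eqref{eq:sector}, this has mass at most $C\ell(\delta_0\ell+\delta_0^{1/2})$. Thus $\mu_n(\cT^c)\le C\ell^{-20}$. Since
\[
\sum_{v\in\cV}(I_v+q_v)|G_v-G_v^\circ|\le C(V+\ell)(F+1)(V+\ell^4),
\]
H\"older's inequality and Lemma~\ref{lem:moments}(a) show that $\cT^c$ contributes $o(1)$ to~\eqref{eq:goal}.

Next let $\cS_v$ be the event $\cS(a,\delta)$ with $a=L/\delta$, in the coordinates attached to $v$. Apply Proposition~\ref{prop:mixing}(b) with $N=n/5$, noting that $\delta^p\log(N/a)\ge\ell^{1/8}/2$. We obtain
\[
\mu_n[I_v;\cS_v^c]\le Cr^{-2}e^{-c\ell^{1/8}}\qquad\text{and}\qquad
\mu_n(\cS_v^c)\le Ce^{-c\ell^{1/8}}+C/a\le C\ell^{-50}.
\]
For the second bound we summed over the possible bottom faces $[0,v']$, using~\eqref{eq:face} when $|v'|>a/4$. On $\cT$ we have $|G_v-G_v^\circ|\le4\ell^4$. So the events $\cT\cap\cS_v^c$ also contribute $o(1)$ to~\eqref{eq:goal}.

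\textbf{Step 3.} Let $J_v$ be the number of edges $w$ preceding $v$ that meet $B_L$ and satisfy $|w|\le4L$ and $\angle(v,w)\le4\delta$. We show that
\begin{equation}\label{eq:two}
2\le V_v-V_v^\circ\le2+J_v\qquad\text{on }\cT\cap\cS_v.
\end{equation}
The edges that do not precede $v$ have total length at most $\ell^3r<\rho$. Since the diameter exceeds $\rho$, at least two edges precede $v$. Walking along the boundary from $0$ in either direction, we reach the first such edge inside $B_\rho$. This gives the lower bound.

For the upper bound, let $w$ be an edge whose line meets $B_\rho$. The origin lies in the polygon, and the exterior angles at both ends of $w$ are at least $\delta_0$. So the distance from the origin to the edge is at most $\rho/\sin\delta_0\le L$. Write $w=|w|e^{i\phi}$ with $|\phi|\le\pi$. Every $z\in\cC$ satisfies $\im(ze^{-i\phi})\ge-L$, and so $\sin(\arg z-\phi)\ge-\delta$ whenever $|z|>L/\delta$. The three sites provided by $\cS_v$ give $|\sin\phi|\le2\delta$ and $\cos\phi\ge-2\delta$. Hence $|\phi|\le4\delta$.

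All the edges counted by $V_v-V_v^\circ$ therefore lie on the lower boundary of the polygon. Their projections to the real axis have disjoint interiors and meet $[-L,L]$. At most two of the projections can be longer than $2L$, so at most two of these edges are longer than $4L$. The others are counted by $J_v$, and~\eqref{eq:two} follows.

\textbf{Step 4.} On $\cT$ the indicators in $F$ and $F_v^\circ$ agree, and $0\le F-F_v^\circ\le\ell^{-5}$. By~\eqref{eq:two},
\[
|G_v-G_v^\circ|\le2\ell^{-2}+\ell^\eta J_v\qquad\text{on }\cT\cap\cS_v.
\]
Since $\log(L/r)\le C\log\ell$, Lemma~\ref{lem:moments}(a),(b) and~\eqref{eq:sector} yield
\[
\mu_n[(I_v+q_v)J_v]\le Cr^{-2}(\log\ell)^2(\delta+1/r).
\]
The remaining part of~\eqref{eq:goal} is thus at most $C\ell^{-1}+C\ell^\eta(\log\ell)^2(\delta\ell+1)=o(\ell)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textbf{Step 1.} We first show that the number $V_*$ of edges longer than $r_*$ is negligible. Split the directions into five equal arcs and apply Lemma~\ref{lem:moments}(a),(b), with $L=4n$, within each arc. This gives $\mu_n[V_*^2]\le C\log^3(4n/r_*)\le C\ell^{3/4}$. Hence
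\begin{equation}\label{eq:long}
\Q_n[V_*^2]\le\ell^{1/8}\mu_n[V_*^2]+\mu_n[FV^2;F>\ell^{1/8}]=o(\ell).
\end{equation}
We also have $0\le m_n-m_{r_*}\le C\ell^{1/4}$ and $\sum_vq_v^2<\infty$. By Proposition~\ref{prop:constant}, $\sum_{v\in\cV}q_v(1-q_v)=4\ell+o(\ell)$.

\textbf{Step 2.} We prove that
\begin{equation}\label{eq:dyadic}
\Q_n[(V-m_n)^2]/\ell\to4\qquad\text{and}\qquad(V-m_n)/\sqrt\ell\cid N(0,4)\quad\text{under }\Q_n.
\end{equation}
By Step~1, we may replace $m_n$ by $m_{r_*}$. Taking $\varphi_v\equiv\ell^2$ in Proposition~\ref{prop:decor} gives
\begin{equation}\label{eq:mean}
\sum_{v\in\cV}|\Q_n[I_v]-q_v|\to0.
\end{equation}
Let $\overline V_v$ be $V_v$ minus the sum of $q_w$ over the $w\in\cV$ that precede $v$. Then
\[
(V-m_{r_*})^2=V_*^2+2\sum_{v\in\cV}(I_v-q_v)\overline V_v+\sum_{v\in\cV}(I_v-q_v)^2.
\]
The first two terms have mean $o(\ell)$, by~\eqref{eq:long} and Proposition~\ref{prop:decor}. The third has mean $\sum_{v\in\cV}q_v(1-q_v)+o(1)$, by~\eqref{eq:mean}. This proves the first limit.

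For the second, fix $s\ne0$ and put $t:=s/\sqrt\ell$. For $v\in\cV$ we have
\[
\Q_n\big[e^{it(V_v+I_v)}\big]=\big(1+q_v(e^{it}-1)\big)\Q_n\big[e^{itV_v}\big]+(e^{it}-1)\,\Q_n\big[(I_v-q_v)e^{itV_v}\big].
\]
The factors $1+q_v(e^{it}-1)$ have modulus at most one. Iterate this identity along $\cV$ and apply Proposition~\ref{prop:decor} with $\varphi_v(x)=e^{itx}/t$ to get
\[
\Q_n[e^{itV}]=\Q_n[e^{itV_*}]\prod_{v\in\cV}\big(1+q_v(e^{it}-1)\big)+t^2o(\ell).
\]
By~\eqref{eq:long}, $\Q_n[e^{itV_*}]\to1$. The product is the characteristic function of a sum of independent Bernoulli variables with mean $m_{r_*}$ and variance $4\ell+o(\ell)$. The central limit theorem for such sums completes the proof of~\eqref{eq:dyadic}.

\textbf{Step 3.} Modulo translations, the law of $\cC$ under $\p_n$ is a mixture of the laws $\Q_{2^kn}$, $k\ge0$. By (F2), the $k$-th weight is at most $\theta(2^kn)/\theta(n)\le C2^{-ck}$. Since $0\le m_{2^kn}-m_n\le Ck$, for each fixed $k$ both limits in~\eqref{eq:dyadic} remain true with $\Q_{2^kn}$ in place of $\Q_n$. Moreover, $\Q_{2^kn}[(V-m_n)^2]\le C(\ell+k^2)$ for all $k$. By dominated convergence, both limits hold under $\p_n$. The variables $(V-m_n)/\sqrt\ell$ are then bounded in $L^2$, so their means tend to zero. Thus $\E_nV=m_n+o(\sqrt\ell)$, and the theorem follows from Proposition~\ref{prop:constant}.
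\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:edges}]
By~\eqref{eq:mean} and the mixture in Step~3 above, $\p_n(I_v=1)\to q_v$. The limit~\eqref{eq:intensity} is Proposition~\ref{prop:constant}.
\end{proof}

\section{Asymptotic intensity of the edges}\label{sec:constant}

It remains to prove Proposition~\ref{prop:constant}. Let $\beta=(\beta_s)_{s\in[0,1]}$ be a standard planar Brownian bridge from $0$ to $0$; we also write $\beta$ for its range. Up to a constant factor, the Brownian loop measure modulo translations is
\[
\lambda[\Psi]:=\int_0^\infty\E\big[\Psi(\sqrt t\,\beta)\big]\frac{dt}{t^2}.
\]
The \emph{frontier} of a compact set is the boundary of the unbounded component of its complement. Let $\cC^{\rm e}$ be the set of sites of $\cC$ adjacent to its outer boundary loop on the dual lattice. Note that $\conv\cC^{\rm e}=\conv\cC$. Compact sets carry the Hausdorff metric. We use the following known result.

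\begin{theorem}[Camia and Newman~\cite{CN}; Werner~\cite{Werner}]\label{thm:known}
There are a measure $\lambda'$ on compact subsets of $\C$ modulo translations and a constant $c_*\in(0,\infty)$ with the following properties.

\noindent{\normalfont(a)} Let $\Psi$ be bounded, measurable, translation invariant and $\lambda'$-a.e. continuous, and let it vanish unless the diameter lies in a fixed compact subset of $(0,\infty)$. Then $n^2\mu[\Psi(\cC^{\rm e}/n)]\to\lambda'[\Psi]$ as $n\to\infty$.

\noindent{\normalfont(b)} The measures $\lambda'$ and $c_*\lambda$ have the same image under the map that takes a set to its frontier.
\end{theorem}

Part (a) is the convergence of the macroscopic cluster boundaries~\cite{CN} (see also~\cite{CCK}), written for their intensity per unit area. The intensities converge because the number of macroscopic clusters in a bounded region has uniformly bounded moments, by (F1) and the BK inequality. Part (b) is the identification of percolation and Brownian outer boundaries in~\cite[Prop.~3, Sec.~4 and the final section]{Werner}.

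\subsection{Edges of the Brownian loop}

Fix a continuous $f\ge0$ with compact support in $\C\setminus\{0\}$, and let $\Theta$ be the right-hand side of~\eqref{eq:intensity}. Constants may now depend on $f$. The edges of a compact set $X$ are the maximal non-degenerate segments in the boundary of $\conv X$, viewed as anticlockwise vectors. For $M>0$, define
\[
\Phi_M(X):=\sum_{e\text{ edge of }X}f(Me).
\]
Bounding the perimeter as in~\eqref{eq:elementary} gives $\Phi_M(X)\le CM\diam X$. Call $X$ \emph{generic} if $\conv X$ has non-empty interior and no supporting line contains three points of $X$. Genericity, $\diam X$ and $\Phi_M(X)$ all depend only on the frontier of $X$.

\begin{lemma}\label{lem:generic}
The function $\Phi_M$ is continuous at every generic set, and $\beta$ is a.s. generic.
\end{lemma}

\begin{proof}
Let $X_k\to X$ with $X$ generic. A non-degenerate limit of edges of $X_k$ lies on a supporting line of $X$ and has its endpoints in $X$, so it is an edge of $X$. Conversely, the midpoint of an edge $e$ of $X$ is not in $X$. It is therefore a limit of boundary points of $\conv X_k$ that stay away from $X_k$. These points lie on edges of $X_k$, which must converge to $e$. Two different edges of $X_k$ cannot both converge to $e$, since their radial projections from an interior point of $\conv X$ would overlap. This proves continuity.

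The starting point of $\beta$ is a.s. interior to $\conv\beta$. Suppose a supporting line contains three points of $\beta$. Then there are three disjoint closed intervals in $(0,1)$, with rational endpoints, whose images have disjoint convex hulls and are supported from the same side by one line. Given $\beta$ on the first two intervals, there are at most two candidates for this line. Given also the increments of $\beta$ on the third interval, the position of the third image has a density. So the event has probability zero for each choice of intervals.
\end{proof}

\begin{lemma}\label{lem:brownian}
If $\psi\ge0$ is Lipschitz and supported in $[1,2]$, then $\lambda[\Phi_M\,\psi(\diam)]\to\Theta\,\lambda[\psi(\diam)]$ as $M\to\infty$.
\end{lemma}

\begin{proof}
Let $g\ge0$ be bounded and Lipschitz. We will show that
\begin{equation}\label{eq:bridge}
\lim_{M\to\infty}\E[\Phi_M(\beta)g(\diam\beta)]=\Theta\,\E[g(\diam\beta)],\qquad
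\sup_{M>0}\E\big[\Phi_M(\beta)(1+(\diam\beta)^4)\big]<\infty.
\end{equation}
The lemma then follows by dominated convergence, since $\Phi_M(\sqrt t\beta)=\Phi_{M\sqrt t}(\beta)$ and $\psi(x)\le C\min\{1,x^4\}$.

Put $S_j:=\beta_{j/k}$ and $S:=\{S_0,\dots,S_{k-1}\}$. The $k$ increments are exchangeable. Fix $1\le j<k$ and project the increments onto the left normal of $S_j$. The first $j$ projections sum to zero, and so do the last $k-j$. By the cycle lemma, a.s. exactly one of the $j(k-j)$ pairs of cyclic shifts of these two blocks makes all the intermediate partial sums positive: each block must start where its partial sums are minimal. For this pair, and only this one, the segment from $0$ to $S_j$ is an anticlockwise edge. Let $S^{(j)}$ be the set of points of the bridge so rearranged. By cyclic invariance, each of the $k$ possible starting points of an edge contributes equally. Thus, for any measurable $g\ge0$,
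\begin{equation}\label{eq:cycle}
\E[\Phi_M(S)g(\diam S)]=\sum_{j=1}^{k-1}\frac k{j(k-j)}\,\E\big[f(MS_j)\,g(\diam S^{(j)})\big].
\end{equation}

Let $\Delta_s$ be the diameter of the image under $\beta$ of the shorter of the intervals $[0,s]$ and $[s,1]$. A cyclic shift cuts a block into two pieces and displaces one relative to the other by $\pm S_j$. Hence $|\diam S^{(j)}-\diam S|\le C\Delta_{j/k}$. Now let $k\to\infty$ in~\eqref{eq:cycle}. The left-hand side converges by Lemma~\ref{lem:generic} and dominated convergence. The Riemann sums on the right cause no difficulty near $s=0$ and $s=1$, because $f$ vanishes near the origin. Using also time reversal, we get for bounded Lipschitz $g$
\begin{equation}\label{eq:continuum}
\E[\Phi_M(\beta)g(\diam\beta)]=2\int_0^{1/2}\E\Big[f(M\beta_s)\big(g(\diam\beta)+O(\Delta_s)\big)\Big]\frac{ds}{s(1-s)}.
\end{equation}

Substitute $s=\sigma/M^2$. For $s\le1/2$ we have $\p(f(M\beta_s)\ne0)\le C\min\{\sigma,1/\sigma\}$, and the square root of this bound is integrable against $d\sigma/\sigma$. By the Cauchy--Schwarz inequality, we may therefore pass to the limit under the integral. For fixed $\sigma$, as $M\to\infty$, we have $\Delta_s\to0$ in $L^2$ and $(M\beta_s,\beta)\cid(\sqrt\sigma\,\zeta,\beta)$, where $\zeta$ is an independent standard Gaussian vector. The first claim in~\eqref{eq:bridge} follows, because
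\[
2\int_0^\infty\E f(\sqrt\sigma\,\zeta)\frac{d\sigma}\sigma
=2\int_\C f(z)\int_0^\infty\frac{e^{-|z|^2/(2\sigma)}}{2\pi\sigma^2}\,d\sigma\,dz
=\frac2\pi\int_\C\frac{f(z)}{|z|^2}\,dz=\Theta.
\]
For the second claim, take $g(x)=1+x^4$ in~\eqref{eq:cycle} and use $\diam S^{(j)}\le C\diam\beta$, Fatou's lemma and the same Cauchy--Schwarz bound.
\end{proof}

\subsection{From the Brownian loop to the lattice}

\begin{proof}[Proof of Proposition~\ref{prop:constant}]
It suffices to treat $f\ge0$. Fix a non-zero $\psi$ as in Lemma~\ref{lem:brownian}, so that $0<\lambda[\psi(\diam)]<\infty$. For large $M$, put $n:=Mr$ and $\rho:=\sqrt M\,r$. Let $v/r$ be in the support of $f$. The function $\psi(\diam(\cC\cup B_\rho)/n)$ depends only on $\cC\setminus B_\rho$ and differs from $\psi(\diam\cC/n)$ by at most $CM^{-1/2}$. Both vanish unless $n/2\le\diam\cC<2n$. Corollary~\ref{cor:q}, with $b=\rho$ and $N=n/5$, and Lemma~\ref{lem:moments}(a) give
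\[
n^2\big|\mu[(I_v-q_v)\psi(\diam\cC/n)]\big|\le Cr^{-2}M^{-c}.
\]
Multiply by $f(v/r)$ and sum over the $O(r^2)$ relevant vectors $v$. Uniformly in $r\ge1$, we obtain
\[
n^2\mu\big[\Phi_M(\cC/n)\,\psi(\diam\cC/n)\big]=n^2\mu\big[\psi(\diam\cC/n)\big]\sum_vq_vf(v/r)+O(M^{-c}).
\]
By Lemma~\ref{lem:generic} and Theorem~\ref{thm:known}(b), $\lambda'$-almost every set is generic. So Theorem~\ref{thm:known} applies to both integrals as $r\to\infty$ with $M$ fixed, and the constant $c_*$ cancels:
\[
\limsup_{r\to\infty}\bigg|\sum_vq_vf(v/r)-\frac{\lambda[\Phi_M\,\psi(\diam)]}{\lambda[\psi(\diam)]}\bigg|\le CM^{-c}.
\]
Letting $M\to\infty$ and using Lemma~\ref{lem:brownian} proves~\eqref{eq:intensity}. Finally, approximate the indicator of $A(1,2)$ from above and below by continuous functions. This gives $\sum_{r<|v|\le2r}q_v\to4\log2$, and summing over dyadic scales yields $m_n/\log n\to4$.
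\end{proof}

\end{document}
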